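\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\k}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\compl}{\mathrm{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Trop}{Trop}
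\DeclareMathOperator{\rank}{rank}

\title[A direct proof of the twisted tropical bound]
{A direct proof of the twisted tropical bound for the $\Sigma$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Suciu proved that the Bieri--Neumann--Strebel--Renz invariants
of a finite CW-complex avoid the tropicalizations of its homology jump
loci, twisted by any bounded representation. We derive this theorem from
the definitions in about a page. The proof uses no Novikov homology,
completions, spectral sequences, or theorems of tropical geometry, nor
the openness of the $\Sigma$-invariants. It applies to every real
valuation, and gives the integral version of the bound at the same time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Consider a finite, connected CW-complex $X$ with fundamental group $G$,
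and a representation $\sigma\colon G\to\GL_r(\k)$ over a valued field.
The multiplicative characters $\rho$ of $G$ such that
\[
H_i(X;L_\sigma\otimes L_\rho)\ne 0\quad\text{for some } i\le q
\]
form the \emph{twisted homology jump locus} $\VV^{\le q}(X,L_\sigma)$.
The main theorem of Liu and Suciu \cite{LS} says that, if $\sigma$ is
bounded, then no direction in the tropicalization of this locus belongs
to the Bieri--Neumann--Strebel--Renz (BNSR) invariant $\Sigma^q(X;\Z)$.
Their results on K\"ahler groups and on $3$-manifolds are applications
of this bound. In this note we give it a short, elementary proof.

\subsection{What is new in the proof}
The argument in \cite[\S5]{LS} has two stages. The first treats a single
character $\rho$. It uses the description of $\Sigma^q(X;\Z)$ by
Novikov--Sikorav homology \cite{FGS}, an action of the Novikov--Sikorav
ring on a vector space over a completed field, and a K\"unneth spectral
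sequence. The second stage passes to the whole tropical variety. It uses
a lifting theorem for rational points \cite{Ra}, the structure theorem
for tropical varieties \cite{MS}, and the openness of $\Sigma^q(X;\Z)$.
The integral version requires, in addition, a decomposition of tropical
varieties over $\Z$ from \cite{LL}.

We use none of these. By definition, $\chi\in\Sigma^q(X;\Z)$ is a
finiteness condition on the chain complex $C$ of the universal cover,
over the monoid $G_\chi=\{g\in G\mid\chi(g)\ge0\}$. We apply this
condition as it stands. A nonzero tropical point $\chi$, rational or not,
yields by localization a field $F$, a subring $\cO$ over which $F$ is not
a finitely generated module, and a local system $V=F^r$ with nonzero
homology in some degree $i\le q$. Since $\sigma$ is bounded, $G_\chi$
preserves a bounded $\cO$-lattice $M\subset V$, and
\[
C\otimes_{\Z G}V\;\cong\;C\otimes_{\Z G_\chi}M .
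\]
The left side shows that $H_i(X;V)$ is an $F$-vector space. If
$\chi\in\Sigma^q(X;\Z)$, the right side shows that all its classes are
represented inside one finitely generated $\cO$-module of chains. These
two facts are incompatible. The only outside tools are the existence of
maximal ideals and the basic properties of flat modules and mapping cones.

\subsection{BNSR invariants and homology jump loci}
The $\Sigma$-invariants were defined for groups in \cite{BNS,BR} and for
spaces in \cite{FGS}. That valuations of points of the untwisted jump
loci lie outside them was shown by Delzant \cite{De} in degree one, and
by Papadima and Suciu \cite[Thm.~10.1]{PS} in all degrees. Suciu
\cite{Su21} turned this into a tropical bound, which Liu and Liu
\cite{LL} extended to integer coefficients. For the jump loci of finite
covers, which correspond to representations with finite image, Suciu
\cite[Prop.~6.14]{Su26} has recently deduced a bound from the untwisted
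one. In arbitrary degree, all these proofs rest on Novikov--Sikorav
homology.

Several of our ingredients are classical. The flatness of $\Z G$ over
$\Z G_\chi$ goes back to Bieri and Renz \cite{BR}; see also
\cite[\S1]{FGS}. The multiplicative set $U_\chi$ used below is the valued
form of one used by Bieri and Strebel \cite[Prop.~2.1]{BS}.
Lemma~\ref{lem:field} is a weak form of the passage from ideals to
valuations in Bieri and Groves \cite[Thm.~8.1]{BG}, on which \cite{LL}
relies; it is easy because we ask only for a subring, and not for a real
valuation. Finally, our last step evaluates a twisted cocycle on cycles
confined to a half-space. Farber and Sch\"utz \cite{FS} use pairings of a
similar kind, in rank one, to obstruct moving homology classes to
infinity.

\subsection{The main theorem}
For $T\subseteq\Hom(G,\R)$, write $\rS(T)$ for the set of rays through
the nonzero points of $T$. Complements are taken in the sphere $\rS(G)$
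of all rays.

\begin{theoremalph}
\label{thm:A}
Let $X$ be a finite, connected CW-complex with fundamental group $G$, and
let $\upsilon\colon\k\to\R\cup\{\infty\}$ be any valuation on a field
$\k$. Suppose that $\sigma\colon G\to\GL_r(\k)$ is a representation and
that, for some $d\in\R$,
\begin{equation}
\label{eq:bound}
\upsilon(\sigma(g)_{jk})\ge d
\qquad\text{for all $g\in G$ and $1\le j,k\le r$.}
\end{equation}
Then, for every $q\ge0$,
\[
\Sigma^q(X;\Z)\subseteq
\rS\bigl(\Trop_{\k,\upsilon}(\VV^{\le q}(X,L_\sigma))\bigr)^{\compl}.
\]
\end{theoremalph}

This is the theorem stated in \cite[\S1.4]{LS} (see also
\cite[Thm.~5.5]{LS}), with two hypotheses omitted. One is that
$\upsilon(\k^\times)\subseteq\Q$. The other,
$\upsilon\circ\det\circ\,\sigma=0$, follows from \eqref{eq:bound} anyway,
since a homomorphism $G\to\R$ that is bounded below is zero. The same
proof gives the integral bound \cite[Cor.~5.6]{LS}.

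\begin{theoremalph}
\label{thm:B}
For $X$ as above, every representation $\sigma\colon G\to\GL_r(\Z)$, and
every $q\ge0$,
\[
\Sigma^q(X;\Z)\subseteq
\rS\bigl(\Trop_\Z(\cJ_{\le q}(X,L_\sigma))\bigr)^{\compl}.
\]
\end{theoremalph}

\subsection{Organization}
Sections~\ref{sect:loci}--\ref{sect:bnsr} recall the definitions of the
three objects in these statements. The proof is in
Section~\ref{sect:proof}.

\section{Twisted homology jump loci}
\label{sect:loci}

Throughout, $(R,\upsilon)$ is either a field $\k$ with a real valuation,
possibly trivial, or $\Z$ with the trivial valuation. We write $H$ for
the abelianization of $G$, and $\bar g\in H$ for the class of $g\in G$.
Let $C=C_*(\widetilde X;\Z)$ be the cellular chain complex of the
universal cover. Each $C_i$ is a free right $\Z G$-module of finite rank
$c_i$, and $H_i(X;V)=H_i(C\otimes_{\Z G}V)$ for a left $\Z G$-module $V$.

Given $\sigma\colon G\to\GL_r(R)$, let $g\in G$ act on $R[H]^r$ by the
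matrix $\bar g\,\sigma(g)$, and let $\partial_i^\sigma$ be the boundary
matrices of $C\otimes_{\Z G}R[H]^r$. As in \cite[\S\S2.2, 3.3]{LS}, the
\emph{jump ideal} $\cJ_i\subseteq R[H]$ is generated by the minors of
size $rc_i$ of $\partial^\sigma_{i+1}\oplus\partial^\sigma_i$, and
\[
\cJ_{\le q}=\cJ_{\le q}(X,L_\sigma)\coloneqq\cJ_0\cap\dots\cap\cJ_q .
\]

Let $\phi\colon R[H]\to F$ be a ring homomorphism to a field. Denote by
$V_\phi$ the space $F^r$, with $g$ acting by the matrix
$\phi(\bar g\,\sigma(g))$. Then
\[
\dim_F H_i(X;V_\phi)
=rc_i-\rank\phi(\partial^\sigma_{i+1}\oplus\partial^\sigma_i),
\]
which is positive exactly when $\phi(\cJ_i)=0$. As $\ker\phi$ is prime,
\begin{equation}
\label{eq:jump}
\phi(\cJ_{\le q})=0
\iff H_i(X;V_\phi)\ne0\ \text{ for some } i\le q .
\end{equation}
If $R=\k$ and $\phi$ is the linear extension of a character $\rho$, then
$V_\phi=L_\sigma\otimes L_\rho$. So $\VV^{\le q}(X,L_\sigma)$ is the zero
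locus of $\cJ_{\le q}$, over $\k$ and over each extension of $\k$.

\section{Tropical varieties}
\label{sect:trop}

For $\chi\in\Hom(G,\R)=\Hom(H,\R)$ and $f=\sum_h a_hh\in R[H]$, put
\[
\deg_\chi(f)=\min_h\bigl(\upsilon(a_h)+\chi(h)\bigr)\in\R\cup\{\infty\}.
\]
The valuation axioms give
\begin{equation}
\label{eq:deg}
\begin{aligned}
\deg_\chi(f\pm f')&\ge\min(\deg_\chi f,\deg_\chi f'),\\
\deg_\chi(ff')&\ge\deg_\chi f+\deg_\chi f'.
\end{aligned}
\end{equation}

\begin{definition}[{\cite[\S\S3.1, 3.2]{LS}}]
\label{def:trop}
The \emph{tropical variety} $\Trop(I)\subseteq\Hom(H,\R)$ of an ideal
$I\subseteq R[H]$ is the following set.
\begin{enumerate}
\item For $R=\k$, extend $(\k,\upsilon)$ to an algebraically closed,
nontrivially valued field $(\K,\upsilon)$. Then
$\Trop(I)=\Trop_{\k,\upsilon}(I)$ is the closure of
\[
\{\upsilon\circ\rho\mid\rho\in\Hom(H,\K^\times),\ \rho(I)=0\}.
\]
\item For $R=\Z$, the initial form of $f$ is the sum of its terms of
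least $\chi$-degree. Then $\Trop(I)=\Trop_\Z(I)$ consists of those $\chi$
for which the initial forms of the elements of $I$ generate a proper
ideal.
\end{enumerate}
\end{definition}

The set $\Trop_{\k,\upsilon}(\VV^{\le q}(X,L_\sigma))$ in
Theorem~\ref{thm:A} is, by definition, $\Trop(\cJ_{\le q})$.

\section{Bieri--Neumann--Strebel--Renz invariants}
\label{sect:bnsr}

All chain complexes vanish in negative degrees. For a nonzero
homomorphism $\chi\colon G\to\R$, the monoid
$G_\chi=\{g\in G\mid\chi(g)\ge0\}$ spans a subring $\Z G_\chi$ of $\Z G$,
which depends only on the ray $[\chi]$.

\begin{definition}[{\cite{FGS}; \cite[Defs.~4.1, 4.2]{LS}}]
\label{def:sigma}
The ray $[\chi]$ lies in $\Sigma^q(X;\Z)$ if there are a complex $P$ of
finitely generated projective $\Z G_\chi$-modules and a
$\Z G_\chi$-linear chain map $P\to C$ such that $H_i(P)\to H_i(C)$ is
bijective for $i<q$ and surjective for $i=q$.
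\end{definition}

\begin{remark}
We use the same right module structure on $C$ here and in
Section~\ref{sect:loci}. This gives the sign convention of
\cite[Thm.~4.4]{LS}. If one prefers left modules for $C$ and right
modules for the coefficients, as in \cite{FGS}, it suffices to exchange
the tensor factors and use row vectors below.
\end{remark}

\section{The bound for the BNSR invariants}
\label{sect:proof}

In \S\ref{subsec:field} and \S\ref{subsec:criterion}, we fix a
homomorphism $\chi\colon G\to\R$ and an element $t\in G$ with
$\chi(t)>0$.

\subsection{Tropical points and characters}
\label{subsec:field}

\begin{lemma}
\label{lem:field}
Let $I\subseteq R[H]$ be an ideal with $\chi\in\Trop(I)$. There are a
field $F$, a ring homomorphism $\phi\colon R[H]\to F$ with $\phi(I)=0$,
and a subring $\cO\subset F$ such that, with $\lambda=\phi(\bar t)$:
\begin{enumerate}
\item\label{f1} $\phi(f)\in\cO$ whenever $\deg_\chi f\ge0$;
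\item\label{f2} $F$ is the union of the strictly increasing chain
$\cO\subsetneq\lambda^{-1}\cO\subsetneq\lambda^{-2}\cO\subsetneq\cdots$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the set $U_\chi=\{1+f\mid\deg_\chi f>0\}$ is closed
under multiplication. It is disjoint from $I$. Indeed, suppose
$1+f\in I$ with $\deg_\chi f>0$. If $R=\Z$, this element has initial
form $1$. If $R=\k$, the set $\{\psi\mid\deg_\psi f>0\}$ is an open
neighborhood of $\chi$; whenever $\upsilon\circ\rho$ lies in it, we have
$\upsilon(\rho(f))>0$, and so $\rho(1+f)\ne0$. Either way,
$\chi\notin\Trop(I)$.

Hence $I$ generates a proper ideal of the localization
$U_\chi^{-1}R[H]$. Choose a maximal ideal containing it, let $F$ be the
residue field, and let $\phi\colon R[H]\to F$ be the natural map. By
\eqref{eq:deg},
\[
\cO=\{\phi(f)/\phi(u)\mid\deg_\chi f\ge0,\ u\in U_\chi\}
\]
is a subring of $F$. It satisfies \eqref{f1}; in particular,
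$\lambda\in\cO$.

Every element of $F$ has the form $\phi(f)/\phi(u)$ with $f\in R[H]$ and
$u\in U_\chi$, and $\deg_\chi(\bar t^{\,n}f)\ge0$ for large $n$. Thus
$F=\bigcup_{n\ge0}\lambda^{-n}\cO$. If the chain were not strictly
increasing, we could write $\lambda^{-1}=\phi(f)/\phi(u)$ with
$\deg_\chi f\ge0$ and $u\in U_\chi$. Then $\phi(u-\bar tf)=0$, which is
impossible, since $u-\bar tf\in U_\chi$.
\end{proof}

\subsection{A homological criterion}
\label{subsec:criterion}

\begin{proposition}
\label{prop:finite}
Suppose $[\chi]\in\Sigma^q(X;\Z)$ and $i\le q$. Let $V$ be a left
$\Z G$-module, and let $M\subseteq V$ be a $\Z G_\chi$-submodule with
$V=\bigcup_{n\ge0}t^{-n}M$. Then there are $y_1,\dots,y_m\in C_i$ such
that every class in $H_i(X;V)$ is represented by a cycle
$\sum_j y_j\otimes x_j$ with all $x_j\in M$.
\end{proposition}

\begin{proof}
Put $\Lambda=\Z G_\chi$. The right $\Lambda$-module $\Z G$ is the
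increasing union of the free modules $t^{-n}\Lambda$. This has two
consequences. First, $\Z G$ is flat over $\Lambda$, and hence so is each
term of $C$. Second, every element of $\Z G\otimes_\Lambda M$ has the
form $t^{-n}\otimes x$, so the multiplication map
$\Z G\otimes_\Lambda M\to V$ is injective. It is surjective by
hypothesis. Therefore $y\otimes x\mapsto y\otimes x$ is an isomorphism
of complexes
\[
C\otimes_\Lambda M\;\cong\;C\otimes_{\Z G}V .
\]

Take $P\to C$ as in Definition~\ref{def:sigma}. Its mapping cone $E$
consists of flat $\Lambda$-modules and has no homology in degrees
$\le q$. In other words, $E_{q+1}\to\dots\to E_0$ is the beginning of a
flat resolution of the zero module, and so
\[
H_i(E\otimes_\Lambda M)=\Tor_i^\Lambda(0,M)=0 .
\]
Since $E\otimes_\Lambda M$ is the cone of
$P\otimes_\Lambda M\to C\otimes_\Lambda M$, the map
$H_i(P\otimes_\Lambda M)\to H_i(X;V)$ is onto. Now let $y_1,\dots,y_m$ be
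the images in $C_i$ of a finite generating set of $P_i$.
\end{proof}

\subsection{Main results}
Theorems~\ref{thm:A} and~\ref{thm:B} are the cases $R=\k$ and $R=\Z$ of
the next statement. For $R=\Z$, condition \eqref{eq:bound} holds with
$d=0$.

\begin{theorem}
\label{thm:main}
Let $\sigma\colon G\to\GL_r(R)$ satisfy \eqref{eq:bound}. If $\chi$ is a
nonzero point of $\Trop(\cJ_{\le q}(X,L_\sigma))$, then
$[\chi]\notin\Sigma^q(X;\Z)$.
\end{theorem}

\begin{proof}
Choose $t\in G$ with $\chi(t)>|d|$. Apply Lemma~\ref{lem:field} to
$I=\cJ_{\le q}$, and put $V=V_\phi=F^r$, with standard basis
$e_1,\dots,e_r$. By \eqref{eq:bound} and
Lemma~\ref{lem:field}\eqref{f1},
\begin{equation}
\label{eq:integral}
\text{the matrix $\lambda\,\phi(\sigma(g))$ has entries in $\cO$, for
every $g\in G$.}
\end{equation}

Let $M$ be the $\cO$-span of the vectors $g\cdot e_k$, for $g\in G_\chi$
and $1\le k\le r$. This is a $\Z G_\chi$-submodule of $V$. Since
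$\phi(\bar g)\in\cO$ for $g\in G_\chi$, we get from \eqref{eq:integral}
that
\[
\cO^r\subseteq M\subseteq\lambda^{-1}\cO^r .
\]
Given $x\in V$, choose $n\ge0$ with $\lambda^nx\in\cO^r$. Then
$t^{n+1}\cdot x=\lambda\,\phi(\sigma(t^{n+1}))\,\lambda^nx$ lies in
$\cO^r$, again by \eqref{eq:integral}. Hence $V=\bigcup_{n\ge0}t^{-n}M$.

By \eqref{eq:jump}, we have $H_i(X;V)\ne0$ for some $i\le q$. So there is
an $F$-linear form $\ell\colon C_i\otimes_{\Z G}V\to F$ that kills the
boundaries and maps the cycles onto $F$. If $[\chi]$ were in
$\Sigma^q(X;\Z)$, Proposition~\ref{prop:finite} would give
\[
F=\sum_{j=1}^m\ell(y_j\otimes M)
\subseteq\sum_{j=1}^m\sum_{k=1}^r\lambda^{-1}\ell(y_j\otimes e_k)\,\cO
\subseteq\lambda^{-N}\cO
\]
for $N$ large. This contradicts Lemma~\ref{lem:field}\eqref{f2}.
\end{proof}

\subsection{An example}
We close by showing the objects of the proof in a case where the sign of
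$\chi$ matters.

\begin{example}
Attach a $3$-cell to $S^1\vee S^2$ along
$t-2\in\Z[t^{\pm1}]=\pi_2(S^1\vee S^2)$, and call the result $X$. Take
$\k=\Q$ with the $2$-adic valuation, and let $\sigma$ be trivial of rank
one. Then $\cJ_{\le2}$ is generated by $(t-1)(t-2)$, and its tropical
variety is $\{0,\chi\}$, where $\chi(t)=1$. The construction above gives
$F=\Q$, $\lambda=2$, and $M=\cO=\Z_{(2)}$. The ray $[\chi]$ is excluded
from $\Sigma^2(X;\Z)$ because $H_2(X;V)=\Q$ is not finitely generated
over $\Z_{(2)}$.

This agrees with a direct computation. The module
$H_2(\widetilde X;\Z)=\Z[\tfrac12]$, on which $t$ acts as $2$, is
finitely generated over $\Z[t^{-1}]$ but not over $\Z[t]$. Both rings are
Noetherian, so $\Sigma^2(X;\Z)=\{[-\chi]\}$, and the bound is attained.
\end{example}

\end{document}
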